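\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\SL}{\mathrm{SL}_2({\mathbb C})}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\n}{\mathbf{n}}

\title[Conformal invariance of double-dimer loops]{A random walk proof of conformal invariance of double-dimer loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kenyon's theorem that the homotopy classes of
double-dimer loops in a multiply connected domain have a conformally invariant
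scaling limit. A change of basis turns the $\SL$ Kasteleyn determinant into the
determinant of a Dirichlet Laplacian times a determinant of fixed size. Both are
random walk quantities, whose limits follow from the invariance principle. The
inverse Kasteleyn matrix is not used.

For unitary connections we also obtain a formula for the limit in terms of
Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf dimer cover} of a graph is a partition of its vertices into adjacent
pairs. Two dimer covers drawn on top of each other make a {\bf double-dimer
configuration}, which consists of doubled edges and disjoint simple loops. When
the graph fills a planar domain $U$ with holes, the noncontractible loops, taken
up to isotopy, form a {\bf lamination} of $U$.

Kenyon \cite{K} showed that for two independent uniform covers of a Temperleyan
approximation to $U$, this lamination has a conformally invariant limiting law.
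He wrote the expected product of the half-traces of a flat $\SL$ connection along
the loops as a ratio of Kasteleyn determinants, and found the limit of its
logarithmic derivative. This takes a two-term expansion of the inverse of the
twisted Kasteleyn matrix, adapted from \cite{K.ci}, along paths that run up to
the boundary. In the punctured half-plane Dub\'edat \cite{Dub} matched such limits
with those of $\mathrm{CLE}_4$. Basok and Chelkak \cite{BC} observed that passing
from traces to probabilities requires a quantitative form of a theorem of Fock and
Goncharov \cite{FG}, and proved one using positivity in the skein algebra.
Convergence of the loops as curves has since been obtained for the half-plane
\cite{OAI} and the Aztec diamond \cite{Li}.

We give here a more elementary proof of Kenyon's theorem and its corollary
(Theorem \ref{CI} and Corollary \ref{law} below). The main step is an exact
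identity, Lemma \ref{factor}: with $m$ holes, the twisted Kasteleyn determinant is
the determinant of a twisted Dirichlet Laplacian times a $2m\times2m$ determinant.
The logarithm of the first is a sum over random walk loops. The entries of the
second are expectations for a random walk started next to the boundary. For
unitary connections we can therefore replace random walk by Brownian motion, and
conformal invariance is then evident.

The other ingredient is a bound from Hadamard's inequality, Lemma \ref{bound}. It
extends the convergence to all of $\SL$. It is also strong enough that a crude
factorial estimate, Lemma \ref{lam}, recovers the law of the lamination. Nothing
from \cite{K,K.ci,FG,BC} is assumed. Like the main theorem of \cite{K}, ours is
about the square grid and holes of fixed size; we do not discuss the extensions to
punctures and to other graphs sketched there.

Several of the tools are borrowed. The passage from dimers to a Laplacian is an
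algebraic form of Temperley's bijection \cite{KPW}. The closest earlier argument is
that of Dub\'edat and Gheissari \cite{DG}, who treat line bundles on a torus by way
of Laplacian determinants, loop measures and harmonic measure operators. Kassel
and Kenyon \cite{KK} use bundle Laplacians to study the laminations made by
spanning forests. For loop measures and their holonomies see \cite{LW,LT,LJ}, and
for the Fredholm determinant of the loops meeting two sets see \cite{BD}.
Noncrossing products of brackets go back to \cite{RTW}, and our use of the
Peter--Weyl theorem follows \cite{FG,BC}. What appears to be new is the
factorization for a nonabelian connection, the resulting formula (\ref{formula}),
and the route from Lemma \ref{bound} to the corollary.

\section{Cuts and connections}

\subsection{The graph}
The setting is that of \cite{K}. The boundary of the bounded domain $U\subset\C$
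consists of disjoint piecewise smooth Jordan curves $C_0,\dots,C_m$, where $m\ge1$
and $C_0$ is outermost. Each $C_i$ carries a marked point $z_i$, near which it is
a horizontal segment.

Let $U_\eps=(V,E)$ be the subgraph of $\eps\Z^2$ induced on $U$. It is understood
that $U_\eps$ is connected, and that its faces are a set $\D$ of lattice squares
and $m+1$ {\bf large faces} $f_0,\dots,f_m$, with $f_i$ approximating the component
of $\C\setminus U$ bounded by $C_i$. (At a sharp corner one may have to alter
$U_\eps$ within distance $o(1)$ to arrange this. The proof is unaffected.) Choose a
vertex $x_0$ of $f_0$ tending to $z_0$, and for $i\ge1$ an edge $e_i$ of $f_i$
tending to $z_i$. Let $g_i\in\D$ be the square on the other side of $e_i$.

The bipartite graph $\G_\eps$ has black vertices $(V\setminus\{x_0\})\cup\D$ and
white vertices $E\setminus\{e_1,\dots,e_m\}$, joined when they are incident. We
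identify edges and squares with their centers, so that
$\G_\eps\subset\frac\eps2\Z^2$. Throughout, $\eps$ is small and $C$ denotes a
constant independent of $\eps$.

\subsection{Cuts}
For $1\le j\le m$ choose a smooth simple arc $\sigma_j$ in $U$ from $z_0$ to a point
of the horizontal part of $C_j$ other than $z_j$. These {\bf cuts} are to be
transversal to $\partial U$ and disjoint except at $z_0$, which they leave in
distinct directions. Their complement in $U$ is simply connected. We prolong each
$\sigma_j$ a little into its hole. When working on the lattice we translate the cuts
so that they start at $x_0$, and perturb them to miss all other points of
$\frac\eps2\Z^2$. They then do not enter $f_0$, and $f_j$ is entered only by
$\sigma_j$.

Consider a path $p$ that avoids the ends of the cuts, and that starts and finishes
off the cuts. Its signed crossings, read in order, give a {\bf word} in the free
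group on $\sigma_1,\dots,\sigma_m$. The word is a homotopy invariant. So it is
defined for every such continuous path, and is stable under small uniform
perturbations of the path and the cuts.

Given $A=(A_1,\dots,A_m)\in\SL^m$, let $A_p$ be the matrix obtained by substituting
$A_j$ for $\sigma_j$ in the word of $p$. For a segment from $x$ to $y$ we write
$A_{xy}$. This defines a {\bf flat connection}, and up to gauge equivalence every
flat $\SL$ connection on $U$ arises in this way. We write $I$ for the trivial one.

The cuts divide a thin neighborhood of their union in $U$ into $m+1$ sectors,
arranged in a row. We can therefore fix $\delta>0$ with the following property.
\begin{itemize}
\item[$(*)$] A path in $U$ that stays within $4\delta$ of the cuts has a word of length
at most $m$, and the word is trivial if the path is closed.
\end{itemize}
The same holds for walks on $\D$, even if we allow a last step into a large face.
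The conclusions also hold for every path of diameter at most $2\delta$, since such a
path either misses the cuts or stays within $4\delta$ of them. We take $\delta$ so small
that, for $i\ge1$, the disk of radius $\delta$ about $z_i$ is further than $4\delta$
from the cuts and meets $U$ in a half-disk.

\section{Dimer model}

\subsection{Kasteleyn matrix}
Define
$$Z_\eps(A)=\sum_\omega\prod_{\gamma}\Tr A_\gamma,\qquad
F_\eps(A)=\frac{Z_\eps(A)}{Z_\eps(I)},$$
where $\omega$ runs over the double-dimer configurations of $\G_\eps$ and $\gamma$
over the loops of $\omega$, doubled edges excluded. A configuration with $k$ loops
comes from $2^k$ ordered pairs of covers. Hence
$F_\eps(A)=\E\prod_\gamma\frac12\Tr A_\gamma$ for two independent uniform covers.

Orient the lattice edges. Put $[b,e]=1$ if $b$ is the head of $e$ or the square on
its left, and $[b,e]=-1$ if $b$ is the tail of $e$ or the square on its right. If
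$e,e'$ are the two sides of a square $s$ at its corner $x$, then
\be\label{signs}
[x,e][s,e]=-[x,e'][s,e'].
\ee
Let $K$ be the matrix with a $2\times2$ block $[b,e]A_{be}$ for each edge $be$ of
$\G_\eps$, rows being black and columns white. In a matrix of $2\times2$ blocks,
neither permuting the block rows or columns nor changing their signs affects the
determinant.

The following identity is from \cite{K}; see also \cite{DKS}. We include a proof.

\begin{lemma}\label{kast}
$Z_\eps(A)=\det K$.
\end{lemma}

\begin{proof}
Kasteleyn's theorem \cite{Kast} says that if the bounded faces of a plane bipartite
graph are quadrilaterals, and the edge signs multiply to $-1$ around each, then all
dimer covers contribute with the same sign to the determinant of the signed
black-white adjacency matrix. By (\ref{signs}) it applies to $\G_\eps$ with the white vertices
$e_j$ and black vertices $f_j$, $j\ge1$, added. The covers of $\G_\eps$ correspond to
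the covers of this graph that use all the edges $f_je_j$, so they too have a common
sign.

Multiply each block of $K$ by a variable of its own. Every monomial of $\det K$ has
degree two at each vertex, so it is a configuration $\omega$. To find its coefficient,
set the variables outside $\omega$ to zero. By $\SL$ changes of basis at the vertices
we can make the matrices along $\omega$ equal to the identity, except for one on each
loop $\gamma$, which is upper triangular with diagonal
$\lambda_\gamma,\lambda_\gamma^{-1}$. The determinant is then a product of two scalar
Kasteleyn determinants, one with weights $\lambda_\gamma$ and one with weights
$\lambda_\gamma^{-1}$. Summing over the ordered pairs of covers with union $\omega$
gives $\prod_\gamma(\lambda_\gamma+\lambda_\gamma^{-1})=\prod_\gamma\Tr A_\gamma$.
\end{proof}

\subsection{Reduction to random walk}
Given $c=(c_1,\dots,c_m)\in(\C^2)^m$, put $c_0=0$ and define affine maps of $\C^2$ by
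$$a_j(v)=c_j+A_j(v-c_j).$$
Let $a_p$ be the composition obtained by substituting $a_j$ for $\sigma_j$ in the word
of $p$. Its linear part is $A_p$, and $a_p(v)$ is linear in the pair $(v,c)$. If
$A\in\SU^m$ and the word has length $k$, then
\be\label{growth}
|a_p(v)|\le|v|+2k\max_j|c_j|.
\ee

Let $X$ be simple random walk on the lattice squares, stopped at the time $\tau$ when
it enters a large face, say $f_\kappa$. For $A\in\SU^m$ define a function $h^\eps_c$ on
$\D$ and a $2m\times2m$ matrix $N_\eps(A)$ by
$$h^\eps_c(x)=\E_x\big[a_{X[0,\tau]}(c_\kappa)\big],\qquad
N_\eps(A)\,c=\left(\frac{h^\eps_c(g_i)-c_i}{\eps}\right)_{1\le i\le m}.$$
Let $P_A$ be the matrix with a block $\frac14A_{ff'}$ for each pair of neighbors
$f,f'\in\D$.

\begin{lemma}\label{factor}
For $A\in\SU^m$ we have
$$Z_\eps(A)=16^{|\D|}\eps^{2m}\det(1-P_A)\det N_\eps(A).$$
\end{lemma}

\begin{proof}
Restore the columns $e_i$ to $K$, and add $m$ block rows which evaluate a function
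$E\to\C^2$ at $e_1,\dots,e_m$. This does not change the determinant. We will compute
it in a different basis of functions on $E$.

Given $h\colon\D\cup\{f_1,\dots,f_m\}\to\C^2$, put $c_j=h(f_j)$, and give $h$ the value
$c_j$ on every lattice square inside $f_j$, $0\le j\le m$. For a lattice edge $e$ let
$$dh(e)=\sum_s\,[s,e]\,a_{es}h(s),$$
the sum being over the two squares next to $e$. This is linear in $h$. It vanishes
for $e\notin E$, because $a_j$ fixes $c_j$ and no cut enters $f_0$.

Applying $A_p$ to a difference of two vectors is the same as applying $a_p$ to each and
subtracting. So at a vertex $x\ne x_0$,
$$K\,dh(x)=\sum_{e\ni x}\sum_s\,[x,e][s,e]\,a_{xe}a_{es}h(s)=0.$$
Indeed each square $s$ at $x$ occurs twice, with opposite signs by (\ref{signs}), and
the two paths from $x$ to $s$ have the same word since no cut ends between them. The
other rows of $K\,dh$, for $f\in\D$ and $1\le i\le m$, are
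\be\label{rows}
\sum_{f'\sim f}\big(h(f)-a_{ff'}h(f')\big)\qquad\text{and}\qquad\pm\big(h(g_i)-c_i\big).
\ee

Choose a spanning tree $\T^*$ of the dual of $U_\eps$, rooted at $f_0$, whose branches
from $f_1,\dots,f_m$ to the root cross no cut. The remaining edges of $U_\eps$ form a
spanning tree $\T$. For $\beta\colon E\to\C^2$ supported on $\T$ let
$Q(\beta,h)=\beta+dh$. Order the faces so that parents precede children and the faces
on those $m$ branches come first. On the edge separating a face $f$ from its parent,
$Q(\beta,h)$ equals $h(f)$ times a matrix in $\SL$, plus terms involving only earlier
faces. On $\T$ it equals $\beta$ plus terms involving only $h$. Thus $Q$ is block
triangular and $\det Q=1$.

In $KQ$ the rows $V\setminus\{x_0\}$ involve only $\beta$. Ordered along $\T$ from
$x_0$, they form a triangular matrix with diagonal blocks in $\SL$. Hence $\det K$ is
the determinant of the map (\ref{rows}) of $h$.

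The $\D\times\D$ block of this map is $4(1-P_A)$, which is invertible because $A$ is
unitary and the walk is killed. For given $c$ there is therefore exactly one $h$ for
which the rows $\D$ vanish, and conditioning on the first step shows that it is
$h^\eps_c$. So the Schur complement is $\eps N_\eps(A)$, up to signs of block rows.
\end{proof}

\section{Topology of loops}

This section is needed only for Corollary \ref{law}. For a lamination $L$ put
$W_L(A)=\prod_{\gamma\in L}\frac12\Tr A_\gamma$. If $p_\eps$ is the law of the
double-dimer lamination, then
\be\label{expansion}
F_\eps=\sum_Lp_\eps(L)\,W_L.
\ee
For a multilinear function $t$, let $|t|$ be the largest modulus of its coefficients
in the standard basis. Part (i) of the next lemma is well known \cite{FG}.

\begin{lemma}\label{lam}
{\rm(i)} The functions $W_L$ are linearly independent on $\SU^m$.

{\rm(ii)} Let $t$ be a multilinear function of $n$ matrices of size $2\times2$,
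invariant under simultaneous conjugation by $\SU$. Substituting one of the $A_j$ for
each argument gives a finite sum $\sum b(L)W_L$ with $\sum|b(L)|\le2^n(2n)!\,|t|$.
\end{lemma}

\begin{proof}
For $u,v\in\C^2$ write $\langle u,v\rangle=\det(u,v)$, and identify $u\otimes v$ with
the matrix $x\mapsto\langle v,x\rangle u$. This respects the action of $\SL$ and, up to
signs, the standard bases. The trace of $u\otimes v$ is $\langle v,u\rangle$, its
adjugate is $-v\otimes u$, and
$(u\otimes v)(u'\otimes v')=\langle v,u'\rangle\,u\otimes v'$.

Mark $n$ points on the cuts and attach a matrix $u\otimes v$ to each, with $u$ on one
bank of the cut and $v$ on the other. Cutting $U$ open gives a disk with vectors
$v_1,\dots,v_{2n}$ in order around its boundary. For a noncrossing pairing $\pi$ of
these, let $t_\pi$ be the product of $\langle v_i,v_k\rangle$ over its pairs $i<k$. The
chords of $\pi$ join up to form $r\le n$ disjoint simple closed curves in $U$. By the
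rules above, $\pm t_\pi$ is the product over these curves of the trace of the product
of the matrices met, with the adjugate used at a backward crossing. Substituting $A_j$
for all the matrices on $\sigma_j$ thus turns $t_\pi$ into $\pm2^rW_L$, where $L$
consists of the noncontractible curves.

For (ii) it is now enough to write each invariant multilinear form $t$ in
$v_1,\dots,v_{2n}$ as $\sum b_\pi t_\pi$ with $\sum|b_\pi|\le(2n)!\,|t|$. We use
induction, the case $n=0$ being trivial. For $n\ge1$ the symmetrization of $t$ is zero,
since $\C^2$ has no nonconstant $\SU$-invariant holomorphic polynomial. So $t$ is the
average of $t-t^\rho$ over permutations $\rho$ of the arguments. Each $\rho$ is a
product of at most $\binom{2n}2$ adjacent transpositions. Hence $t-t^\rho$ is a sum of
at most $\binom{2n}2$ terms $t'-(t')^{(i\ i+1)}$, with $t'$ a permutation of $t$. Such a
term is antisymmetric in $v_i,v_{i+1}$, so it equals $\langle v_i,v_{i+1}\rangle t''$,
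where $t''$ is an invariant form in the other vectors and $|t''|\le2|t|$. Inserting the
chord $\{i,i+1\}$ keeps a pairing noncrossing, and $2\binom{2n}2(2n-2)!=(2n)!$.

For (i), draw each $L$ with as few crossings of the cuts as possible. This gives a
pairing $\pi$ in which no chord joins a bank to itself. A nontrivial linear relation
among the $W_L$ on $\SU^m$ holds also on $\SL^m$. Let $n$ be the largest number of
crossings occurring in it. Divide the relation by $\lambda^n$ and let
$\lambda\to\infty$, with each $A_j/\lambda$ tending to an arbitrary matrix of rank one.
We get a nontrivial relation among the $t_\pi$ with $n$ chords, in which all points on
the $i$th bank carry the same vector $(x_i,y_i)$. Here the $2m$ banks are numbered in
order around the disk.

Now $t_\pi=\prod(x_iy_k-x_ky_i)$, with a factor for each chord from a bank $i$ to a bank
$k>i$. Its leading monomial in the lexicographic order is $\prod x_iy_k$, which records
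how many chords begin and end on each bank. On each bank the ends precede the
beginnings, since otherwise a chord would join the bank to itself. So this monomial
determines $\pi$, and hence $L$. Polynomials with distinct leading monomials are
independent, a contradiction.
\end{proof}

\section{Scaling limit}

\subsection{Brownian loops and paths}
The {\bf Brownian loop measure} is
$$\mu=\int_\C d^2z\int_0^\infty\frac{dt}{2\pi t^2}\ {\mathbb P}_{z,t},$$
where ${\mathbb P}_{z,t}$ is the law of the Brownian bridge of duration $t$ from $z$ to
$z$. As a measure on unrooted loops up to time change, its restriction to the loops in a
domain is conformally invariant \cite{LW}.

Let $B$ be Brownian motion, stopped at the time $\tau$ when it hits $\partial U$, say on
$C_\kappa$. For $A\in\SU^m$ define
$$h_c(z)=\E_z\big[a_{B[0,\tau]}(c_\kappa)\big],\qquad
N(A)\,c=\big(\partial_nh_c(z_i)\big)_{1\le i\le m},$$
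where $\partial_n$ is the inward normal derivative. We will see that these exist.

We use the invariance principle for random walk and for its bridges \cite{Lig}, and two
standard facts about functions on a grid of mesh $\eps$ (see \cite[Section 6.3]{LL}).
\begin{itemize}
\item[(H1)] If discrete harmonic functions on a fixed disk are bounded by $M$, their
difference quotients are at most $CM$ on any smaller concentric disk. If the functions
converge as $\eps\to0$, the difference quotients converge locally uniformly to the
derivatives of the limit.
\item[(H2)] The value of a nonnegative discrete subharmonic function at the center of a
disk of radius $r$ is at most $C(\eps/r)^2$ times its sum over the disk.
\end{itemize}

\subsection{Conformal invariance}

\begin{theorem}\label{CI}
The limit $F(A)=\lim_{\eps\to0}F_\eps(A)$ exists, locally uniformly on $\SL^m$. As a
function of the flat connection it depends only on the conformal type of
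$(U,z_0,\dots,z_m)$. For $A\in\SU^m$,
\be\label{formula}
F(A)=\exp\left(\int_{\ell\subset U}(2-\Tr A_\ell)\,d\mu(\ell)\right)
\frac{\det N(A)}{\det N(I)}.
\ee
\end{theorem}

\begin{corollary}\label{law}
The law $p_\eps$ of the lamination converges in total variation to a probability measure
which depends only on the conformal type of $(U,z_0,\dots,z_m)$.
\end{corollary}

The point $z_0$ cannot be dropped from these statements; see Section \ref{annulus}. Both
proofs use the following bound, proved in Section \ref{fredholm}.

\begin{lemma}\label{bound}
We can write $F_\eps$ as a finite sum $\sum_{n\ge0}F_{\eps,n}$, where $F_{\eps,n}$ is a
polynomial of degree at most $mn$ in the entries of the $A_j$, and
$$|F_{\eps,n}(A)|\le C_R^{\,n+1}\,n^{-3mn}$$
whenever $A\in\SL^m$ and all $\|A_j\|\le R$. The constant $C_R$ is independent of $\eps$
and $n$, and $0^0=1$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{CI}.}
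Suppose first that $A\in\SU^m$. We take the two determinants of Lemma \ref{factor} in
turn.

\smallskip
\emph{Loops.} Expanding the logarithm gives
\be\label{loops}
-\log\det(1-P_A)=\sum_\ell\frac{4^{-|\ell|}}{|\ell|}\Tr A_\ell,
\ee
a sum over the rooted closed walks in $\D$, with $|\ell|$ the number of steps. In the
whole plane, the closed walks with $2n$ steps and a given root have total weight
$\frac1{2n}\binom{2n}n^24^{-2n}\sim1/(2\pi n^2)$. With $t=n\eps^2$ this is
$\eps^4/(2\pi t^2)$, so the sum over the root and over $n$ is a Riemann sum for $\mu$.

In coordinates turned by $45^\circ$, a uniform closed walk is a pair of independent
one-dimensional bridges. By the reflection principle it has diameter at least $\delta$
with probability at most $Ce^{-1/(Ct)}$. The contribution of these walks to the Riemann
sum is thus dominated by $C\min(1,t^{-2})$. In particular
\be\label{mass}
\sum_{\operatorname{diam}\ell\ge\delta}\frac{4^{-|\ell|}}{|\ell|}\le C.
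\ee
By $(*)$ all other walks have $\Tr A_\ell=2$. A Brownian bridge almost surely either
stays in $U$ or leaves $\overline U$, so $1_{\ell\subset U}(2-\Tr A_\ell)$ is almost
surely continuous at $\ell$, and it is bounded. By the invariance principle and dominated
convergence, $\det(1-P_A)/\det(1-P_I)$ tends to the exponential in (\ref{formula}).

\smallskip
\emph{Paths.} Split $X$ into pieces at the successive times when it has moved a distance
$\delta$. Since $U$ is bounded, the number of pieces has an exponential tail, uniformly
in $\eps$ and in the starting point. By $(*)$ each piece contributes at most $m$ letters to the
word. By (\ref{growth}), the variables $a_{X[0,\tau]}(c_\kappa)$ are therefore uniformly
integrable.

Couple $X$ so that it converges almost surely to a Brownian motion started off the cuts.
Almost surely the Brownian path hits $\partial U$ off the cuts and then leaves
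$\overline U$ at once. So for small $\eps$ the two paths have the same word and the same
$\kappa$. Hence the $h^\eps_c$ are uniformly bounded and converge to $h_c$ off the cuts.

In the half-disk at $z_i$ the function $h^\eps_c-c_i$ is discrete harmonic, and it
vanishes on the row of squares just inside $f_i$. Extend it by odd reflection in this row
and apply (H1). This shows that $\partial_nh_c(z_i)$ exists and that
$N_\eps(A)\to N(A)$.

For $A=I$ we have $h_c=\sum_j\omega_jc_j$, where $\omega_j$ is the harmonic measure of
$C_j$. The numbers $\partial_n\omega_j(z_i)$, $0\le j\le m$, sum to zero, and by Hopf's
lemma they are positive for $j\ne i$. With the column $j=0$ omitted they form a strictly
diagonally dominant matrix. So $\det N(I)\ne0$, and (\ref{formula}) follows.

\smallskip
\emph{General connections.} By Lemma \ref{bound} the holomorphic functions $F_\eps$ are
locally uniformly bounded on $\SL^m$. A holomorphic function on $\SL^m$ is determined by
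its values on $\SU^m$, where we have convergence. By Montel's theorem the $F_\eps$
converge locally uniformly everywhere.

\smallskip
\emph{Invariance.} Let $\varphi$ be a conformal map from $U$ to another domain of the same
kind, taking each $z_i$ to the corresponding marked point. By reflection $\varphi$ is
analytic at $z_i$, with nonzero derivative. If the cuts of $U$ end close enough to the
$z_j$, their images serve as cuts for $\varphi(U)$, and corresponding connections have the
same matrices $A_j$. The loop integral and the function $h_c$ are conformally invariant.
The $i$th block row of $N(A)$ is divided by $|\varphi'(z_i)|$, and this factor cancels in
(\ref{formula}). So the two limits agree on $\SU^m$, and hence on $\SL^m$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{law}.}
Let $\Pi_k$ be the projection of $(\C^2)^{\otimes k}$ onto the symmetric tensors. For a
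continuous function $f$ on $\SU^m$ and $\n=(n_1,\dots,n_m)\in\Z_{\ge0}^m$ with sum $n$,
define a multilinear function of $n$ matrices by
$$t_\n[f](M_1,\dots,M_n)=\Tr\big((M_1\otimes\dots\otimes M_n)\,\Theta\big),$$
$$\Theta=\int_{\SU^m}f(A)\bigotimes_{j=1}^m(n_j+1)(A_j^{-1})^{\otimes n_j}\Pi_{n_j}\,dA,$$
where $dA$ is the Haar probability measure. Let $f_\n(A)$ be its value when the arguments
are $n_1$ copies of $A_1$, then $n_2$ copies of $A_2$, and so on. The irreducible
characters of $\SU$ are $M\mapsto\Tr(M^{\otimes k}\Pi_k)$. So by the Peter--Weyl theorem
a polynomial $f$ is the finite sum of the $f_\n$.

We have $|t_\n[f]|\le2^n\sup|f|$, and $t_\n[f]$ is invariant under conjugation if $f$ is.
By Schur orthogonality $t_\n[f]=0$ when $f$ is a polynomial of degree less than $n$. Thus
only the terms $F_{\eps,k}$ with $k\ge n/m$ contribute to $t_\n[F_\eps]$, and Lemma
\ref{bound} gives
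$$|t_\n[F_\eps]|\le C^{n+1}n^{-3n}.$$
By Lemma \ref{lam} there is a unique expansion $(F_\eps)_\n=\sum_Lb_{\eps,\n}(L)W_L$, and
$$\|b_{\eps,\n}\|_{\ell^1}\le2^n(2n)!\,C^{n+1}n^{-3n}\le(8C)^{n+1}n^{-n}.$$
This bound is summable over $\n$.

Let $b_\n$ be the coefficients of $F_\n$. Applying Lemma \ref{lam} to $t_\n[F_\eps-F]$,
which tends to zero by Theorem \ref{CI}, shows that $b_{\eps,\n}\to b_\n$ in $\ell^1$. By
(\ref{expansion}) and linear independence, $p_\eps=\sum_\n b_{\eps,\n}$. Dominated
convergence gives $p_\eps\to\sum_\n b_\n$ in $\ell^1$. The limit is therefore a
probability measure, and it is determined by $F$.
\hfill$\square$

\section{Fredholm expansion}\label{fredholm}

Here we prove Lemma \ref{bound}. We rewrite Lemma \ref{factor} in terms of the walk
observed on contours around the cuts. From the proof above we use only (\ref{loops}),
(\ref{mass}) and the fact that $\det N_\eps(I)$ has a nonzero limit.

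\subsection{Round trips}
Let $S_t$ be the set of squares of $\D$ whose distance from the cuts lies in
$(t-\eps,t]$. A walk cannot pass from one side of $S_t$ to the other without visiting it.
Put $S=S_\delta$ and $S'=S_{3\delta}$. For any set of squares, a bar means that
$f_1,\dots,f_m$ are added. As before, a $\C^2$-valued function $h$ on such a set has
values $c_j$ on the large faces, with $c_0=0$.

Let $\theta$ be the first time at which $X$ either enters a large face, or is in $S$
having already visited $S'$. For $h$ on $\overline S$ and $x\in\D$ put
$$\hat h(x)=\E_x\big[a_{X[0,\theta]}h(X_\theta)\big].$$
Define an operator $Y_A$ on functions on $\overline S$ by
$$Y_Ah(x)=\hat h(x)\quad(x\in S),\qquad
Y_Ah(f_i)=c_i-\frac{\hat h(g_i)-c_i}\eps.$$
A walk started outside $S'$, that is, further from the cuts, crosses no cut before time
$\theta$. Any other walk stays within $3\delta$ of the cuts until it visits $S'$, and
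crosses none from then until time $\theta$. By $(*)$ the word of $X[0,\theta]$ has length at most $m$.
Since $A_j^{-1}$ is the adjugate of $A_j$, the entries of $Y_A$ are polynomials of degree
at most $m$ in those of the $A_j$. We claim that
\be\label{ratio}
F_\eps(A)=\frac{\det(1-Y_A)}{\det(1-Y_I)},\qquad|\det(1-Y_I)|\ge1/C.
\ee

Both sides of the identity are polynomials, so we may take $A\in\SU^m$. Let $T_A$ be the
$S\times S$ block of $Y_A$. Call a time on a closed walk an \emph{arrival} if the walk is
then in $S$ and its previous visit to $S\cup S'$, counted cyclically, was to $S'$. Then
$\Tr T_A^q$ is the sum of $4^{-|\ell|}\Tr A_\ell$ over the closed walks that have $q$
arrivals and are rooted at one of them. Exactly $q$ of the $|\ell|$ cyclic shifts of a walk
with $q$ arrivals are so rooted. Hence
$$-\log\det(1-T_A)=\sum_{q\ge1}\frac1q\Tr T_A^q$$
is the part of (\ref{loops}) that comes from walks visiting both $S$ and $S'$.

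The remaining closed walks either miss the cuts or stay within $4\delta$ of them, so their
words are trivial. Thus $\det(1-P_A)/\det(1-T_A)$ does not depend on $A$. Also
$\det(1-T_I)\ge1/C$, by (\ref{mass}).

By the strong Markov property, the restriction $h$ of $h^\eps_c$ to $\overline S$ satisfies
$\hat h=h^\eps_c$. The Schur complement of $1-T_A$ in $1-Y_A$ is therefore $N_\eps(A)$, so
$$\det(1-Y_A)=\det(1-T_A)\det N_\eps(A).$$
Together with Lemma \ref{factor} this proves (\ref{ratio}).

\subsection{Hadamard's inequality}
Let $\wedge^nH$ denote the matrix of $n\times n$ minors of a scalar matrix $H$. Since
$\det(1-Y_A)=\sum_n(-1)^n\Tr\wedge^nY_A$, we take
$$F_{\eps,n}(A)=\frac{(-1)^n\Tr\wedge^nY_A}{\det(1-Y_I)},$$
a polynomial of degree at most $mn$. It remains to bound the numerator for $n\ge1$.

Put $\|H\|_*=\sum_y\max_x|H(x,y)|$. This dominates the trace and the operator norm
$\|H\|_\infty$ on $\ell^\infty$, and
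$\|HH'\|_*\le\|H\|_\infty\|H'\|_*\le\|H\|_*\|H'\|_*$. By Hadamard's inequality an
$n\times n$ minor is at most the product of $\sqrt n\max_x|H(x,y)|$ over its columns $y$.
Summing over sets of columns,
\be\label{hadamard}
\|\wedge^nH\|_*\le\frac{n^{n/2}}{n!}\|H\|_*^n\le\big(e\|H\|_*\big)^nn^{-n/2}.
\ee

We gain a factor $n^{-n/2}$ for each contour that the walk must cross. Let $k=6m$ and
$t_l=(2-l/k)\delta$ for $0\le l\le k$. On its way from $S'$ to $S=S_{t_k}$ the walk visits
$S_{t_0},S_{t_1},\dots$ in turn, and crosses no cut. By the strong Markov property,
$$Y_A=Y'H_1\cdots H_k.$$
Here $Y'$ is defined like $Y_A$, but with $S_{t_0}$ in place of $S$ in the definition of
$\theta$, so that it acts on functions on $\overline S_{t_0}$. The operator $H_l$ takes a
function on $\overline S_{t_l}$ to its ordinary harmonic extension, restricted to
$\overline S_{t_{l-1}}$.

First, $\|Y'\|_\infty\le C_R$ when all $\|A_j\|\le R$. Indeed if $|h|\le1$ then
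$|\hat h|\le C_R$, because the words have length at most $m$. In the half-disk at $z_i$ the
function $\hat h-c_i$ is discrete harmonic and vanishes on $f_i$. So reflection and (H1)
give $|\hat h(g_i)-c_i|\le C_R\eps$.

Second, $\|H_l\|_*\le C$. The $2m$ columns belonging to the large faces have entries at
most $1$. For $y\in S_{t_l}$, let $u_y(x)$ be the probability that the walk from $x$ reaches
$S_{t_l}$ before time $\tau$, and first does so at $y$. Extended by zero to the large faces,
$u_y$ is nonnegative and is subharmonic off $S_{t_l}$. Apply (H2) in the disk of radius
$\delta/2k$ about any $x\in S_{t_{l-1}}$. Since $\sum_yu_y\le1$, we get
$$\sum_y\max_{x\in S_{t_{l-1}}}u_y(x)\le C\eps^2\sum_{x'\in\D}\sum_yu_y(x')
\le C\eps^2|\D|\le C.$$

Finally, the Cauchy--Binet formula and (\ref{hadamard}) give
$$|\Tr\wedge^nY_A|\le\|\wedge^n(Y'H_1)\|_*\prod_{l=2}^k\|\wedge^nH_l\|_*
\le C_R^{\,n}\,n^{-kn/2}=C_R^{\,n}\,n^{-3mn}.$$
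This proves Lemma \ref{bound}.\hfill$\square$

\section{Annulus}\label{annulus}

The May 2011 version of \cite{K} includes $z_0$ among the marked points when it announces
the result, but leaves it out in the statement of the theorem. Formula (\ref{formula}) shows
that it is needed.

Let $m=1$, and let $k$ be the net number of crossings of the cut by $B[0,\tau]$. Then
$h_c(z)-c=-\E_z[A_1^k\,;\,\kappa=0]\,c$. When $A_1$ is minus the identity, $F$ is therefore a
positive multiple of $(\partial_n\psi(z_1))^2$, where $\psi(z)=\E_z[(-1)^k;\,\kappa=0]$.
Continued across the cut, $\psi$ is a nonzero harmonic function on the double cover of $U$.
It vanishes over $C_1$, and equals $1$ and $-1$ on the two lifts of $C_0\setminus\{z_0\}$.

Take $U$ to be the region between two concentric squares with horizontal and vertical sides.
Let $z_0$ be the midpoint of the top of the outer square, and let $z_1$ lie on the top of the
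inner one. Then $\psi$ is odd under reflection in the vertical segment from $z_0$ to the hole.
Along the top of the hole, $\partial_n\psi$ is real analytic and not identically zero. So it
vanishes at the midpoint and at no other point nearby. Thus $F$ depends on the position of
$z_1$. The conformal type of $(U,z_1)$ does not, since the automorphisms of an annulus act
transitively on each boundary component.

\end{document}
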